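\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{keylem}{Key Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\overline{\mathbb{C}}}
\newcommand{\julia}{J(f)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\partn}[1]{{\smallskip\noindent\textbf{#1.}}}

\begin{document}

\title[Hyperbolic potentials of rational maps]
{A short proof of the characterization of hyperbolic potentials of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inoquio-Renteria and Rivera-Letelier showed that a H\"older continuous potential on the Julia set of a rational map is hyperbolic precisely when all its equilibrium states have a positive Lyapunov exponent.
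We give a short proof of this theorem.
Its main step is a count of separated orbits that is valid for every topologically exact map.
The orbits are built from preimages chosen one point at a time, so critical, exceptional and periodic points need no special treatment.
\end{abstract}

\maketitle

\section{Introduction}
The theory of Sinai, Ruelle and Bowen provides each H\"older continuous potential on a mixing uniformly hyperbolic system with a unique equilibrium state, whose correlations decay exponentially, see~\cite{Bow75}.
An arbitrary rational map~$f$ of degree at least~$2$, acting on its Julia set~$\julia$, need not be uniformly hyperbolic.
Denker, Haydn, Przytycki and Urba\'nski nevertheless reached the same conclusions for every H\"older continuous potential~$\varphi$ whose pressure satisfies
\begin{equation}\tag{$*$}
\sup_{\julia} \varphi < P(f, \varphi),
\end{equation}
see~\cite{DenUrb91,DenPrzUrb96,Hay99,Prz90}.
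Inoquio-Renteria and Rivera-Letelier~\cite{InoRiv12} then determined, in terms of Lyapunov exponents, when~$(*)$ holds after passing to an iterate.
The purpose of this paper is to give a simpler proof of their theorem.

We first fix the terminology.
By an \emph{invariant measure} we mean an $f$-invariant Borel probability measure~$\mu$ on~$\julia$.
Its entropy is written~$h_\mu(f)$, and its \emph{Lyapunov exponent} is $\chi_\mu(f) := \int \ln |f'| \, d\mu$.
The \emph{pressure} of a continuous function $\varphi : \julia \to \R$ is
\begin{equation}\label{e:pressure}
P(f, \varphi) := \sup \left\{ h_\mu(f) + \int \varphi \, d\mu : \mu \text{ invariant measure} \right\},
\end{equation}
and the measures attaining the supremum are the \emph{equilibrium states} of~$\varphi$.
With $S_n(\varphi) := \sum_{j = 0}^{n - 1} \varphi \circ f^j$, the potential~$\varphi$ is \emph{hyperbolic} if for some $n \ge 1$ we have
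$$ \sup_{\julia} S_n(\varphi) < P(f^n, S_n(\varphi)) = n P(f, \varphi), $$
see~\cite[\S3]{InoRiv12}.
Finally, $\mu$ is \emph{exponentially mixing} if, for some $C > 0$ and $\rho \in (0, 1)$, the inequality
$$ \left| \int (u \circ f^n) \, v \, d\mu - \int u \, d\mu \int v \, d\mu \right|
\le C \| u \|_\infty \| v \|_{\Lip} \, \rho^n $$
holds for all $n \ge 1$, all bounded measurable~$u$ and all Lipschitz~$v$ on~$\julia$.
Here $\| v \|_{\Lip}$ is the best Lipschitz constant of~$v$.

\begin{mainthm}[Inoquio-Renteria and Rivera-Letelier]
Let~$f$ be a rational map of degree at least~$2$ and let $\varphi : \julia \to \R$ be H\"older continuous.
Then the following two properties are equivalent.
\begin{enumerate}
\item[1.] $\varphi$ is hyperbolic.
\item[2.] Every equilibrium state~$\mu$ of~$\varphi$ satisfies $\chi_\mu(f) > 0$.
\end{enumerate}
Each of them implies the following one.
\begin{enumerate}
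\item[3.] $\varphi$ has exactly one equilibrium state, and this measure has strictly positive entropy and is exponentially mixing.
\end{enumerate}
\end{mainthm}

In particular, if all the invariant measures of~$f$ have a positive exponent, as under the Topological Collet--Eckmann condition, then properties~1, 2 and~3 hold for every H\"older continuous potential.

As in~\cite{InoRiv12}, the implication $1 \Rightarrow 2$ comes from Ruelle's inequality, and $1 \Rightarrow 3$ is reduced to the earlier results on~$(*)$, which we quote as Theorem~\ref{t:classical} and use for nothing else.
The substance of the theorem is the implication $2 \Rightarrow 1$.
It rests on the following inequality, which we prove from scratch.

\begin{keylem}
Let~$f$ be a rational map of degree at least~$2$, let $\varphi : \julia \to \R$ be H\"older continuous, and let~$\mu$ be an ergodic invariant measure with $\chi_\mu(f) > 0$.
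Then
$$ P(f, \varphi) > \int \varphi \, d\mu. $$
\end{keylem}

The proof in~\cite{InoRiv12}, which develops an argument of Przytycki and Rivera-Letelier~\cite[Lemma~8.2]{PrzRiv08}, follows a typical backward orbit for a well chosen time and then leaves it, to return to the initial disk.
The returns are required to form a free and hyperbolic iterated function system of univalent maps.
This requirement is the source of most of the work: the construction splits in two cases because of exceptional points, and periodic measures need a separate proof, itself in two cases.
Li and Rivera-Letelier~\cite{LiRiv14} and Li~\cite{Li13} later allowed multivalued branches, in order to treat zero exponents and interval maps.
Their proofs still construct a free system from pull-backs and treat periodic measures separately.
They also need a comparison between sums over preimages and the pressure~\cite[Lemma~4]{Prz90}.

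We keep from these papers the typical backward orbit and the idea of leaving it at one of two available places, compare~\cite[\S6]{InoRiv12}.
Our observation is that the return need have no regularity at all.
Fix two open sets at a positive distance from each other inside the initial disk.
By topological exactness, every point of~$\julia$ has a preimage of a fixed order in each of them, and we select, point by point, one that is far from the backward orbit being left.
The resulting maps may be discontinuous and may pass through critical points.
However, the orbits they generate are separated at a fixed scale, so counting them bounds the pressure directly.
No distortion or contraction estimate for compositions is needed, there are no generating series, and there is only one case.
Counting separated orbits that deviate from a given one is a familiar way of obtaining a pressure gap under the specification property, see Climenhaga, Fisher and Thompson~\cite{CliFisTho19}, and also~\cite{CliCyr19}.
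Here exactness and a single backward branch take the place of specification.

\subsection{Organization}
The standard facts that we use are collected in~\S\ref{s:preliminaries}, and the Main Theorem is reduced to the Key Lemma in~\S\ref{s:reduction}.
The counting argument and the proof of the Key Lemma are in~\S\ref{s:branches}.
The backward branch to which the count is applied is constructed in~\S\ref{s:construction}, by standard arguments that we include in full.
The version of the Key Lemma for $\varphi - t \ln |f'|$, which is also stated in~\cite{InoRiv12} but is not needed for the Main Theorem, is recovered in Remark~\ref{r:geometric}.

\section{Preliminaries}\label{s:preliminaries}
Let~$f$ be a continuous self-map of a compact metric space~$X$.
It is \emph{topologically exact} if each nonempty open set~$U$ satisfies $f^n(U) = X$ for all large~$n$.
A subset of~$X$ is \emph{$(N, \delta)$-separated} if for any two of its points $x \neq x'$ there is $j \in \{0, \ldots, N - 1\}$ with $\dist(f^j(x), f^j(x')) > \delta$.
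For a continuous $\varphi : X \to \R$, define $P(f, \varphi)$ as in~\eqref{e:pressure}.
We use one half of the variational principle~\cite[Chapter~9]{Wal82}: if $\delta > 0$, $N_k \to +\infty$, and~$E_k$ is $(N_k, \delta)$-separated for each~$k$, then
\begin{equation}\label{e:separated}
P(f, \varphi) \ge \limsup_{k \to +\infty} \frac{1}{N_k} \ln \sum_{x \in E_k} \exp \bigl( S_{N_k}(\varphi)(x) \bigr).
\end{equation}

Now let~$f$ be a rational map of degree at least~$2$.
We measure distances and derivatives in the spherical metric of~$\CC$.
The set~$\julia$ is compact, completely invariant and has no isolated points, and~$f$ is topologically exact on it~\cite{Mil06}.
Ruelle's inequality states that $h_\mu(f) \le 2 \max \{ \chi_\mu(f), 0 \}$ for each ergodic invariant measure~$\mu$, see~\cite[Chapter~11]{PrzUrb10}.
The next result is needed only for property~3.

\begin{thm}[\cite{DenUrb91,Prz90,DenPrzUrb96,Hay99}]\label{t:classical}
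A H\"older continuous potential $\varphi : \julia \to \R$ satisfying~$(*)$ has a unique equilibrium state, and this measure is exponentially mixing.
\end{thm}

We also record a quantitative form of the inverse function theorem.

\begin{lem}\label{l:inverse}
For each $\lambda > 1$ there is $c > 0$ with the following property.
If $f'(z) \neq 0$ and $\dist(x, f(z)) \le c |f'(z)|^2$, then there is $y \in f^{-1}(x)$ with
$$ \dist(y, z) \le \lambda \dist(x, f(z)) / |f'(z)|. $$
\end{lem}

\begin{proof}
Use geodesic normal coordinates centered at~$z$ and at~$f(z)$.
In them $f(y) = Ay + Q(y)$, where~$A$ is a similarity of ratio $a := |f'(z)|$, and $|Q(y)| \le M |y|^2$ for $|y| \le \rho$.
By compactness, $M$ and~$\rho$ can be taken independent of~$z$.
Choose~$c$ so small that $M \lambda^2 c \le \lambda - 1$ and $\lambda c \sup |f'| \le \rho$.
If $|x| \le c a^2$, then $y \mapsto A^{-1}(x - Q(y))$ maps the disk $|y| \le \lambda |x| / a$ into itself.
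It therefore has a fixed point~$y$ in this disk, and $f(y) = x$.
\end{proof}

\section{Hyperbolic potentials and equilibrium states}\label{s:reduction}
The following reduction is essentially that of~\cite[\S3]{InoRiv12}.

\begin{proof}[Proof of the Main Theorem assuming the Key Lemma]
Suppose~$\varphi$ is hyperbolic, and take~$n$ such that $\widetilde{\varphi} := \frac{1}{n} S_n(\varphi)$ satisfies $\sup \widetilde{\varphi} < P(f, \varphi)$.
The potentials~$\varphi$ and~$\widetilde{\varphi}$ have the same integral against each invariant measure, hence the same pressure and the same equilibrium states.
So every equilibrium state~$\mu$ satisfies
$$ h_\mu(f) = P(f, \varphi) - \int \widetilde{\varphi} \, d\mu > 0. $$
Almost every ergodic component of~$\mu$ is again an equilibrium state, so it has positive entropy and, by Ruelle's inequality, a positive exponent.
Integrating over the components gives $\chi_\mu(f) > 0$, which is property~2.
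Since~$f$ is Lipschitz, $\widetilde{\varphi}$ is H\"older continuous, and Theorem~\ref{t:classical} applied to~$\widetilde{\varphi}$ gives the rest of property~3.

Suppose now that~$\varphi$ is not hyperbolic.
Then for each $n \ge 1$ there is $x_n \in \julia$ with $\frac{1}{n} S_n(\varphi)(x_n) \ge P(f, \varphi)$.
A weak* accumulation point of the measures $\frac{1}{n} \sum_{j = 0}^{n - 1} \delta_{f^j(x_n)}$ is invariant, and gives~$\varphi$ an integral of at least $P(f, \varphi)$.
So it has an ergodic component~$\mu$ with $\int \varphi \, d\mu \ge P(f, \varphi)$.
By~\eqref{e:pressure} this measure is an equilibrium state, and by the Key Lemma $\chi_\mu(f) \le 0$.
Thus property~2 fails.
\end{proof}

\section{Backward branches}\label{s:branches}
Given a map $f : X \to X$ and a subset~$B$ of~$X$, a \emph{backward branch on~$B$} is a sequence of maps $g_n : B \to X$, for $n \ge 0$, such that~$g_0$ is the inclusion and $f \circ g_{n + 1} = g_n$.
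These maps are not assumed continuous, or even measurable.
We call the branch \emph{heavy} for a function $\varphi : X \to \R$ if there is $C \ge 0$ such that, for infinitely many~$n$,
\begin{equation}\label{e:heavy}
S_n(\varphi)(g_n(x)) \ge - C \quad \text{for all } x \in B.
\end{equation}

The Key Lemma is the combination of the next two propositions.
The proof of the first is postponed to~\S\ref{s:construction}.

\begin{prop}\label{p:existence}
Let~$f$, $\varphi$ and~$\mu$ be as in the Key Lemma, and suppose $\int \varphi \, d\mu = 0$.
Then some nonempty open subset of~$\julia$ carries a backward branch that is heavy for~$\varphi$.
\end{prop}

\begin{prop}\label{p:count}
Let~$X$ be a compact metric space without isolated points, let $f : X \to X$ be continuous and topologically exact, and let $\varphi : X \to \R$ be continuous.
If a nonempty open set~$B$ carries a backward branch $(g_n)_{n \ge 0}$ that is heavy for~$\varphi$, then $P(f, \varphi) > 0$.
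\end{prop}

\begin{proof}
\partn{1. Leaving the branch}
Choose $\delta > 0$ and two nonempty open subsets~$U_0$ and~$U_1$ of~$B$ at distance greater than~$2\delta$.
Take $b \ge 1$ such that $f^b(U_0) = f^b(U_1) = X$.
For $n \ge 0$ and $x \in B$, the point $g_n(x)$ has a preimage by~$f^b$ in each of~$U_0$ and~$U_1$, and at least one of these two points is at distance greater than~$\delta$ from $g_{n + b}(x)$.
Select such a point and call it~$\gamma_n(x)$.
This defines maps $\gamma_n : B \to B$ with $f^b \circ \gamma_n = g_n$, so $f^{n + b} \circ \gamma_n$ is the identity.
If $n' \ge n + b$, then $f^{n' - n} \circ \gamma_{n'} = f^{n' - n - b} \circ g_{n'} = g_{n + b}$, and therefore
\begin{equation}\label{e:far}
\dist \bigl( \gamma_n(x), f^{n' - n}(\gamma_{n'}(x)) \bigr) > \delta \quad \text{for all } x \in B.
\end{equation}

Increase the constant~$C$ in~\eqref{e:heavy} so that also $\varphi \ge - C$, and put $D := (b + 1) C$.
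Fix an integer $K > e^D$ and a set~$\mathcal{N}$ of~$K$ times satisfying~\eqref{e:heavy}, any two of which differ by at least~$b$.
For $n \in \mathcal{N}$ and $x \in B$ we have
\begin{equation}\label{e:cost}
S_{n + b}(\varphi)(\gamma_n(x)) = S_b(\varphi)(\gamma_n(x)) + S_n(\varphi)(g_n(x)) \ge - D.
\end{equation}

\partn{2. Separation}
Fix $x_0 \in B$.
For $k \ge 1$ and a word $w = n_1 \cdots n_k$ in~$\mathcal{N}^k$, put
$$ x_w := \gamma_{n_k} \circ \cdots \circ \gamma_{n_1}(x_0)
\quad \text{and} \quad
m_w := \sum_{\ell = 1}^k (n_\ell + b). $$
Adding~$k$ instances of~\eqref{e:cost} gives $S_{m_w}(\varphi)(x_w) \ge - kD$.

We claim that if $w = n_1 \cdots n_k$ and $w' = n_1' \cdots n_k'$ are distinct and $m_w = m_{w'} = N$, then~$x_w$ and~$x_{w'}$ are $(N, \delta)$-separated.
Let~$i$ be the first index at which the words differ, say with $n_i' \ge n_i + b$.
Put
$$ x := \gamma_{n_{i - 1}} \circ \cdots \circ \gamma_{n_1}(x_0), \quad
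j := \sum_{\ell > i} (n_\ell + b), \quad
j' := \sum_{\ell > i} (n_\ell' + b), $$
where $x = x_0$ if $i = 1$.
Then $0 \le j < N$, and $m_w = m_{w'}$ gives $j = j' + n_i' - n_i$.
Hence
$$ f^j(x_w) = \gamma_{n_i}(x)
\quad \text{and} \quad
f^j(x_{w'}) = f^{n_i' - n_i}(\gamma_{n_i'}(x)), $$
and the claim follows from~\eqref{e:far}.

\partn{3. Counting}
Put $M := b + \max \mathcal{N}$.
Each of the~$K^k$ words~$w$ in~$\mathcal{N}^k$ satisfies $k \le m_w \le kM$, so at least $K^k / (kM)$ of them share the same value~$N_k$ of~$m_w$.
By part~2, the corresponding points~$x_w$ are distinct and form an $(N_k, \delta)$-separated set, on which $S_{N_k}(\varphi) \ge - kD$.
Since $k \le N_k \le kM$, inequality~\eqref{e:separated} yields
\[
P(f, \varphi)
\ge \limsup_{k \to +\infty} \frac{k (\ln K - D) - \ln (kM)}{N_k}
\ge \frac{\ln K - D}{M}
> 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of the Key Lemma assuming Proposition~\ref{p:existence}]
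Subtracting a constant from~$\varphi$, we can suppose $\int \varphi \, d\mu = 0$.
Proposition~\ref{p:existence} provides a heavy branch, and Proposition~\ref{p:count} with $X = \julia$ gives $P(f, \varphi) > 0$.
\end{proof}

\section{Constructing the backward branch}\label{s:construction}
It remains to prove Proposition~\ref{p:existence}.
Both ingredients are classical and are also used in~\cite{InoRiv12}.
The first is a weak form of Atkinson's recurrence theorem~\cite{Atk76}, stated as the following lemma.
The second is the construction of local unstable manifolds in Pesin theory~\cite[Chapter~11]{PrzUrb10}, of which we need only the shadowing estimate~\eqref{e:shadow}.

\begin{lem}\label{l:recurrence}
Let~$T$ be an ergodic measure preserving map of a probability space $(Z, \nu)$, and let~$u$ be integrable with $\int u \, d\nu = 0$.
Then at almost every point the sums $s_n := \sum_{j = 0}^{n - 1} u \circ T^j$ satisfy $s_n \ge - 1$ for infinitely many~$n$.
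\end{lem}

\begin{proof}
Otherwise there is $L \ge 1$ such that $A := \{ s_n < - 1 \text{ for all } n \ge L \}$ has positive measure.
Take a point~$z$ at which Birkhoff's theorem holds for~$u$ and for the indicator function of~$A$, and let $t_1 < t_2 < \cdots$ be the times of every $L$-th visit of its orbit to~$A$.
Then $t_k / k \to L / \nu(A)$ and $t_{k + 1} - t_k \ge L$, so $s_{t_{k + 1}}(z) < s_{t_k}(z) - 1$.
This gives $\limsup_k s_{t_k}(z) / t_k \le - \nu(A) / L$, whereas $s_n(z) / n \to 0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:existence}]
Let~$Z$ be the space of sequences $(z_n)_{n \ge 0}$ in~$\julia$ with $f(z_{n + 1}) = z_n$, and let~$T$ be the shift $(z_n)_{n \ge 0} \mapsto (z_{n + 1})_{n \ge 0}$.
The natural extension of~$\mu$ is an ergodic $T$-invariant probability measure on~$Z$ under which each coordinate has law~$\mu$.
The function $\ln |f'|$ is $\mu$-integrable, because it is bounded above and its integral $\chi := \chi_\mu(f)$ is positive.
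Apply Lemma~\ref{l:recurrence} to $\varphi(z_1)$ and Birkhoff's theorem to $\ln |f'(z_1)|$.
We obtain a sequence $(z_n)_{n \ge 0}$ in~$Z$ such that
\begin{equation}\label{e:recurrent}
\varphi(z_1) + \cdots + \varphi(z_n) \ge - 1 \quad \text{for infinitely many } n,
\end{equation}
and such that the numbers $a_n := |f'(z_n)|$ are positive, with $\frac{1}{n} \ln (a_1 \cdots a_n) \to \chi$.
In particular $\frac{1}{n} \ln a_n \to 0$.

Let~$c$ be given by Lemma~\ref{l:inverse} for $\lambda := e^{\chi / 2}$.
For $r_0 > 0$ put $r_n := r_0 \lambda^n / (a_1 \cdots a_n)$, so that $\frac{1}{n} \ln r_n \to - \chi / 2$.
Then $r_{n - 1} / a_n^2 \to 0$, so we can fix~$r_0$ small enough that $r_{n - 1} \le c a_n^2$ for all $n \ge 1$.
By Lemma~\ref{l:inverse}, each point within distance~$r_{n - 1}$ of~$z_{n - 1}$ has a preimage within distance $\lambda r_{n - 1} / a_n = r_n$ of~$z_n$.
Since~$\julia$ is completely invariant, induction on~$n$ gives a backward branch $g_n : B \to \julia$ on $B := \{ x \in \julia : \dist(x, z_0) < r_0 \}$ such that
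\begin{equation}\label{e:shadow}
\dist(g_n(x), z_n) \le r_n \quad \text{for all } x \in B \text{ and } n \ge 0.
\end{equation}
Let~$\alpha$ and~$H$ be a H\"older exponent and constant of~$\varphi$.
For every~$n$ as in~\eqref{e:recurrent} and every $x \in B$,
$$ S_n(\varphi)(g_n(x)) = \sum_{j = 1}^n \varphi(g_j(x)) \ge - 1 - H \sum_{j = 1}^{+\infty} r_j^\alpha. $$
The series converges because~$r_j$ decays exponentially, so the branch is heavy for~$\varphi$.
\end{proof}

The proof of the Main Theorem is now complete.

\begin{rem}\label{r:geometric}
The same argument gives $P(f, \psi) > \int \psi \, d\mu$ for $\psi := \varphi - t \ln |f'|$ and $t > 0$, with the pressure defined by~\eqref{e:pressure}.
Normalize so that $\int \psi \, d\mu = 0$, and construct the branch as above, with~$\psi$ in place of~$\varphi$ in~\eqref{e:recurrent}.
For $\eta \in (0, 1]$, the function $\psi_\eta := \varphi - t \ln \max \{ |f'|, \eta \}$ is continuous, is at most~$\psi$, and has a lower bound independent of~$\eta$.
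Let~$L$ be a Lipschitz constant of~$|f'|$.
If $\eta \le a_j$, then~\eqref{e:shadow} gives
$$ \psi_\eta(g_j(x)) \ge \psi(z_j) - H r_j^\alpha - t L r_j / a_j, $$
and these error terms are summable.
So there is~$C$, independent of~$\eta$, such that $\psi_\eta \ge - C$ and such that~\eqref{e:heavy} holds for~$\psi_\eta$ at each time~$n$ given by~\eqref{e:recurrent} with $\eta \le \min \{ a_1, \ldots, a_n \}$.
The proof of Proposition~\ref{p:count} uses only a finite set~$\mathcal{N}$ of times, whose size and spacing are determined by~$B$ and~$C$.
Choosing~$\mathcal{N}$ first and~$\eta$ afterwards, we get $P(f, \psi) \ge P(f, \psi_\eta) > 0$.
\end{rem}

\end{document}
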